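\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem{conjL}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Hb}{{\mathbb H}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\dG}{{\mathfrak d}}
\newcommand{\fb}{{\mathbf f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}[1]{{\langle f,#1\rangle}}
\newcommand{\mat}[4]{{\left[\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right]}}

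\begin{document}

\title[Kloosterman sums and modular symbols]{Kloosterman Sums Formed with Modular Symbols and Exceptional Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diamantis, Friedberg and Str\"omberg conjectured a cancellation of Linnik--Selberg type for Kloosterman sums twisted by a modular symbol, and left open whether it implies Selberg's eigenvalue conjecture. We prove that it does, and that their conjecture in mean square is equivalent to Selberg's. In particular, it holds in mean square for all levels up to $880$. We also obtain a power saving for the individual twisted sums to every modulus. As a consequence, we bound their sum over the moduli unconditionally with exponent $7/24$. The previous method gives $7/18$ even if square-root cancellation is assumed for each modulus.
\end{abstract}

\subjclass[2020]{11L05, 11F67, 11F72}
\keywords{Modular symbols, Kloosterman sums, Exceptional eigenvalues, Poincar\'e series, Amplification}

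\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}

Cancellation among Kloosterman sums of varying moduli is closely tied to the spectrum of modular curves. Write $e(x)=e^{2\pi ix}$ and
$$S(m,n;c)=\sum_{ad\equiv 1\,(\mathrm{mod}\,c)}e\Big(\frac{na+md}{c}\Big).$$
Linnik \cite{linnik} and Selberg \cite{selberg} conjectured that, for fixed $m,n\neq0$ and $N\geq1$, the sum of $S(m,n;c)/c$ over the multiples $c\leq x$ of $N$ is $O(x^\eps)$. This would imply Selberg's eigenvalue conjecture, which says that the least positive Laplace eigenvalue $\lambda_1$ on $\Gamma_0(N)\backslash\Hb$ is at least $1/4$.

Kuznetsov \cite{kuznetsov} proved the bound $O(x^{1/6+\eps})$ for $N=1$. Deshouillers--Iwaniec \cite{di} and Goldfeld--Sarnak \cite{gs} extended it to all levels, up to the terms coming from eigenvalues below $1/4$. We treat the same questions for Kloosterman sums weighted by a modular symbol.

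\subsection{Twisted Kloosterman sums}

Let $\Gamma=\Gamma_0(N)$ and let $\Gamma_\infty$ be the stabiliser of $\infty$ in $\Gamma$. Fix a non-zero cusp form $f(z)=\sum_{k\geq1}a_f(k)e(kz)$ of weight $2$ for $\Gamma$. Its \emph{modular symbol} is the homomorphism
$$\ms{\gamma}:=-2\pi i\int_{i\infty}^{\gamma i\infty}f(z)\,dz,\qquad\gamma\in\Gamma.$$
For a positive multiple $c$ of $N$, the \emph{twisted Kloosterman sum} is
$$S^*(m,n;c):=\sum_{\gamma=\mat{a}{*}{c}{d}\in\Gamma_\infty\backslash\Gamma/\Gamma_\infty}\ms{\gamma}\,e\Big(\frac{na+md}{c}\Big).$$
These sums were introduced by O'Sullivan in his study \cite{osullivan} of Goldfeld's Eisenstein series formed with modular symbols \cite{goldfeld}. The trivial bound is $S^*(m,n;c)\ll c\log 2c$. Throughout, $m$ and $n$ are non-zero integers, $c$ runs over the positive multiples of $N$, and implied constants may depend on $f,N,m,n$ and $\eps$. We put
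$$A_{m,n}(x):=\sum_{c\leq x}\frac{S^*(m,n;c)}{c}\quad\mbox{and}\quad\beta:=\limsup_{c\to\infty}\frac{\log|S^*(m,n;c)|}{\log c}.$$

Diamantis--Friedberg--Str\"omberg \cite{dfs} recently proved that, if $0<\beta<1$, then $A_{m,n}(x)$ is $O(x^{7\beta/9+\eps})$ up to terms attached to eigenvalues below $1/4$. Their computations suggest $\beta=1/2$ and led them to the following.

\begin{conjL}[Diamantis--Friedberg--Str\"omberg]\label{conj:dfs}
For all $m,n\neq0$ and $\eps>0$, one has $A_{m,n}(x)\ll x^\eps$.
\end{conjL}

They expected such cancellation to imply Selberg's eigenvalue conjecture, but left this open (see \cite[\S1]{dfs}). The obstacle is that the residues attached to a hypothetical small eigenvalue are given by complicated expressions, which were not known to be non-zero.

\subsection{Main results}

Set $\theta:=\sqrt{1/4-\lambda_1}$ if $\lambda_1<1/4$, and $\theta:=0$ otherwise. Kim--Sarnak \cite{ks} proved $\theta\leq7/64$, and Booker--Lee--Str\"ombergsson \cite{bls} proved $\theta=0$ for $N\leq880$.

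\subsubsection{Exceptional eigenvalues}

Our first result shows that the mean square
$$M_{m,n}(X):=\frac1X\int_X^{2X}|A_{m,n}(x)|^2\,dx$$
determines $\theta$.

\begin{thmL}\label{thm:mean}
Let $f$ be any non-zero cusp form of weight $2$ for $\Gamma_0(N)$.
\begin{enumerate}[leftmargin=*]
\item For all $m,n\neq0$, we have $M_{m,n}(X)\ll X^{4\theta+\eps}$.
\item If $\theta>0$, then there is $m\neq0$ such that $\limsup_{X\to\infty}X^{-4\theta}M_{m,1}(X)>0$.
\end{enumerate}
\end{thmL}

This settles the problem above and supplies a converse.

\begin{cor}
Selberg's eigenvalue conjecture holds for $\Gamma_0(N)$ if and only if $M_{m,n}(X)\ll X^\eps$ for all $m,n\neq0$ and $\eps>0$. In particular:
\begin{enumerate}[leftmargin=*]
\item Conjecture \ref{conj:dfs} for a single $f$, even restricted to $n=1$, implies $\lambda_1\geq1/4$.
\item Conjecture \ref{conj:dfs} holds in mean square for every $N\leq880$.
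\end{enumerate}
\end{cor}

\subsubsection{Individual sums}

Weil's bound does not apply to $S^*(m,n;c)$, since $\ms{\gamma}$ is not given by an algebraic function of $a$ modulo $c$. We nevertheless obtain a power saving for every modulus. Let $c_3$ be the cube-full part of $c$, that is, the product of the prime powers $p^k\,\|\,c$ with $k\geq3$.

\begin{thmL}\label{thm:individual}
For all $m,n\neq0$, we have
$$S^*(m,n;c)\ll c^{7/8+\eps}\,c_3^{11/104}.$$
In particular, $\beta\leq51/52$.
\end{thmL}

\subsubsection{Sums over the moduli}

Combining the two methods, we get a bound valid for every $x$.

\begin{thmL}\label{thm:sum}
For every level $N$ and all $m,n\neq0$, we have $A_{m,n}(x)\ll x^{7/24+\eps}$.
\end{thmL}

\begin{rem}\label{rem:weil}
If $\beta=1/2$, the exponent of \cite{dfs} is $7/18$, which is larger than $7/24$. Under the same hypothesis, our proof gives $A_{m,n}(x)\ll x^{2\theta}\log x+x^{1/6+\eps}$, which matches Kuznetsov's exponent. We prove neither $\beta=1/2$ nor Conjecture \ref{conj:dfs} for every $x$. The classical counterpart of the latter is open even for $N=1$.
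\end{rem}

\subsection{Kloosterman zeta functions: work of Goldfeld--Sarnak}

Theorems \ref{thm:mean} and \ref{thm:sum} rest on the Dirichlet series
$$Z^*_{m,n}(s):=\sum_c\frac{S^*(m,n;c)}{c^{2s}},\qquad s=\sigma+it,\ \sigma>1.$$
In \cite{dfs} it is continued to $\sigma>1/2$ by perturbation theory, with a bound of order $|t|^{7/2+\eps}$ on vertical lines. We need the order $|t|^{1/2}$.

Goldfeld--Sarnak \cite{gs} obtained this order for the untwisted series by writing it as an inner product of two Poincar\'e series and bounding the resolvent of the Laplacian. The twisted Poincar\'e series is not automorphic, but an Eichler integral expresses it through two automorphic ones. This device is familiar from the work of Goldfeld \cite{goldfeld}, O'Sullivan \cite{osullivan} and Petridis \cite{petridis} on Eisenstein series. It introduces one more derivative and one more resolvent, and their effects on the growth in $t$ cancel.

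We do not evaluate the residues. If they all vanished, the polar part of the twisted Poincar\'e series would depend only on $\Im z$. Its transformation law would then force every period of $f$ to be zero.

\subsection{Amplification}

For Theorem \ref{thm:individual}, we cut the geodesic defining $\ms{\gamma}$ at its midpoint and treat each height separately. Away from the midpoint, Weil's bound is enough. Near it, we regard $f$ as a form of level $c$ and amplify. The passage to level $c$ is taken from Bykovskii \cite{bykovskii}, Blomer--Harcos \cite{bh} and Fouvry--Kowalski--Michel \cite{fkm}. The last of these obtained the saving $1/8$ for twists by trace functions to prime moduli. We need all moduli, and we use a geometric form of the argument in the manner of Iwaniec--Sarnak \cite{is}.

\subsubsection*{Structure of paper}
In \S\ref{sec:corr}, we estimate the complete exponential sums which arise from amplification. In \S\ref{sec:sums}, we state the properties of $Z^*_{m,n}(s)$ as Proposition \ref{prop:zeta}, and deduce Theorems \ref{thm:mean} and \ref{thm:sum} from it and Theorem \ref{thm:individual}. The latter is proved in \S\ref{sec:individual}. The Poincar\'e series are studied in \S\ref{sec:poincare}, and Proposition \ref{prop:zeta} is proved in \S\ref{sec:proof}.

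\section{Correlation sums}\label{sec:corr}

Let $\varphi(x):=nx+m/x$. Let $g=\mat{g_1}{g_2}{g_3}{g_4}$ be an integral matrix whose determinant is prime to $c$, acting by fractional linear transformations. We set $R_g:=\varphi-\varphi\circ g$ and
$$\Cc(g):=\sum_a e\Big(\frac{R_g(a)}{c}\Big).$$
Here $a$ runs over the classes modulo $c$ for which $a(g_1a+g_2)(g_3a+g_4)$ is a unit, and inverses are taken modulo $c$. We also set
$$B:=c^{1/2}c_3^{11/26}\quad\mbox{and}\quad\dG(g):=\gcd(g_2,g_3,c)\gcd(g_1,g_4,c).$$
Note that $c^{1/2}\leq B\leq c^{12/13}$.

We use Weil's bound in two forms. The first is
\begin{equation}\label{eq:weil}
|S(u,v;c)|\leq\tau(c)\gcd(u,v,c)^{1/2}c^{1/2},
\end{equation}
where $\tau$ is the divisor function \cite[Corollary 11.12]{ik}. The second concerns a rational function $R$ over ${\mathbb F}_p$ with exactly $r\geq1$ poles on ${\mathbb P}^1$, all simple. The sum of $e(R(a)/p)$ over the points of ${\mathbb P}^1({\mathbb F}_p)$ which are not poles is then at most $(2r-2)\sqrt p$ in absolute value \cite{bombieri}.

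\begin{lem}\label{lem:corr}
We have $\Cc(g)\ll c^\eps B\,\dG(g)$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, $\Cc(g)$ is the product over $p^k\,\|\,c$ of the sums $\Cc_p=\sum_ae(u_pR_g(a)/p^k)$, with $p\nmid u_p$. Put
$$\nu:=\min(v_p(g_2),v_p(g_3))+\min(v_p(g_1),v_p(g_4)).$$
Since $p\nmid\det g$, one of $g_1g_4$ and $g_2g_3$ is prime to $p$. So one of the two minima is zero, and $v_p(\dG(g))=\min(\nu,k)$. It suffices to prove
\begin{equation}\label{eq:local}
|\Cc_p|\leq10\,p^{v_p(mn)+\min(\nu,k)}\cdot\begin{cases}p^{k/2}&\mbox{ if }k\leq2,\\ p^{12k/13}&\mbox{ if }k\geq3.\end{cases}
\end{equation}
This is trivial if $\nu\geq k$, so we assume $\nu<k$.

Let $k=1$, so that $\nu=0$. We may assume $p\nmid mn$. Modulo $p$, the matrix $g$ is neither diagonal nor anti-diagonal, so it does not preserve the set $\{0,\infty\}$ of poles of $\varphi$. Hence $R_g$ has between one and four poles, all simple. Our sum omits at most four points of ${\mathbb P}^1({\mathbb F}_p)$, and so $|\Cc_p|\leq6\sqrt p+4$.

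Let $k\geq2$ and $j=\lfloor k/2\rfloor$. With $U=g_1x+g_2$ and $V=g_3x+g_4$, we have $R_g'=F/(xUV)^2$, where
$$F(x)=(nx^2-m)U^2V^2-\det(g)\,x^2(nU^2-mV^2).$$
The Taylor coefficients of $R_g$ at each admissible $a$ are $p$-integral. Replacing $a$ by $a+p^{k-j}b$ and averaging over $b$ modulo $p^j$, we get
$$|\Cc_p|\leq\#\{a\bmod p^k\,|\,F(a)\equiv0\ (\mathrm{mod}\ p^j)\}.$$
The polynomial $F$ has degree at most $6$, and its coefficients of $x^6$ and $x^0$ are $n(g_1g_3)^2$ and $-m(g_2g_4)^2$. So the least $p$-adic valuation $h$ of its coefficients satisfies $h\leq v_p(mn)+2\nu$.

By Gauss's lemma over $\overline{\Qb}_p$, for $a\in\Zb_p$ we have $v_p(F(a))=h+\sum_\rho v_p(a-\rho)$, where $\rho$ runs over the integral roots of $F$ with multiplicity. If $j>h$ and $p^j\mid F(a)$, then $v_p(a-\rho)\geq(j-h)/6$ for some $\rho$. Thus $a$ lies in one of at most six classes modulo $p^{\lceil(j-h)/6\rceil}$. Therefore
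$$|\Cc_p|\leq6\,p^{k-\lceil(j-h)/6\rceil}\leq6\,p^{k-\lceil j/6\rceil+v_p(mn)+\nu},$$
and this holds trivially if $j\leq h$. Finally, $\lceil j/6\rceil=1$ when $k=2$, and $k\leq2j+1\leq13\lceil j/6\rceil$ in general. This gives (\ref{eq:local}).
\end{proof}

Call $g$ \emph{monomial} if it is diagonal or anti-diagonal. Lemma \ref{lem:corr} says nothing for such matrices, and we treat them separately. Put $\delta(g):=g_4-g_1$ in the diagonal case and $\delta(g):=ng_2-mg_3$ in the anti-diagonal case.

\begin{lem}\label{lem:monomial}
If $g$ is monomial and $\delta(g)\neq0$, then $\Cc(g)\ll c^{1/2+\eps}|\delta(g)|^{1/2}$.
\end{lem}

\begin{proof}
In the two cases, we have respectively
$$R_g(x)=\delta(g)\Big(\frac{nx}{g_4}-\frac{m}{g_1x}\Big)\quad\mbox{and}\quad R_g(x)=\delta(g)\Big(\frac{x}{g_2}-\frac{1}{g_3x}\Big).$$
So $\Cc(g)$ is a classical Kloosterman sum, and (\ref{eq:weil}) applies.
\end{proof}

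\section{Sums of twisted Kloosterman sums}\label{sec:sums}

We call $s_0\in(\frac12,1)$ an \emph{exceptional point} if $s_0(1-s_0)$ is an eigenvalue of the Laplacian on $L^2(\Gamma\backslash\Hb)$. There are finitely many such points. If $\theta>0$, the largest is $\frac12+\theta$.

\begin{prop}\label{prop:zeta}
The series $Z^*_{m,n}(s)$ extends meromorphically to $\sigma>\frac12$, with the following properties.
\begin{enumerate}[leftmargin=*]
\item Its poles are exceptional points, and they have order at most two.
\item For $\frac12<\sigma\leq2$ and $|t|\geq1$, we have
$$Z^*_{m,n}(s)\ll\frac{|t|^{1/2}}{(\sigma-\frac12)^2}.$$
\item For each exceptional point $s_0$, there is $m\neq0$ such that $Z^*_{m,1}(s)$ has a pole at $s_0$.
\end{enumerate}
\end{prop}

The continuation and statement (1) are due to \cite{dfs}, and our argument recovers them. The proof is given in \S\ref{sec:poincare} and \S\ref{sec:proof}. In the rest of this section, we write $A=A_{m,n}$ and $\Zc(w):=Z^*_{m,n}(\frac{1+w}{2})$. For $\Re w>1$, partial summation gives
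\begin{equation}\label{eq:mellin}
\frac{\Zc(w)}{w}=\int_1^\infty A(x)x^{-w-1}\,dx.
\end{equation}

\subsection{Mean square: Proof of Theorem \ref{thm:mean}}

Fix $2\theta<\eta_0<\eta<1$. By Proposition \ref{prop:zeta}, the function $\Zc(w)$ is holomorphic and $O((1+|\Im w|)^{1/2})$ on $\Re w\geq\eta_0$. It is bounded on $\Re w\geq2$. By the Phragm\'en--Lindel\"of principle, there is $\xi<1/2$ such that $\Zc(w)\ll(1+|\Im w|)^\xi$ on $\Re w\geq\eta$.

Hence $\Zc(w)/w$ lies in the Hardy space $H^2$ of the half-plane $\Re w>\eta$. By (\ref{eq:mellin}), the Paley--Wiener theorem and the uniqueness of Laplace transforms,
$$\int_1^\infty|A(x)|^2x^{-2\eta-1}\,dx<\infty.$$
So $M_{m,n}(X)\ll X^{2\eta}$, which proves statement (1).

For statement (2), take $n=1$ and the integer $m$ given by Proposition \ref{prop:zeta}.(3) for $s_0=\frac12+\theta$. Suppose that $M_{m,1}(X)=o(X^{4\theta})$. Then $\int_X^{2X}|A(x)|\,dx=o(X^{1+2\theta})$ by the Cauchy--Schwarz inequality. So (\ref{eq:mellin}) holds for $\Re w>2\theta$, and summing over dyadic intervals shows that $(w-2\theta)\Zc(w)\to0$ as $w$ decreases to $2\theta$. This is impossible, since $\Zc$ has a pole at $2\theta$.\qed

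\subsection{Sharp cut-off: Proof of Theorem \ref{thm:sum}}

We first check that cube-full parts are harmless in a short interval.

\begin{lem}\label{lem:short}
For $2\leq H\leq x$, we have
$$\sum_{x<c\leq x+H}\frac{|S^*(m,n;c)|}{c}\ll x^\eps\big(Hx^{-1/8}+x^{1/4}\big).$$
\end{lem}

\begin{proof}
Write $c=kd^3$ with $d$ maximal. Then $c_3\leq d^5$. By Theorem \ref{thm:individual} and the trivial bound, the summand is $O(x^\eps\min(1,x^{-1/8}d))$.

We count the pairs $(k,d)$ with $D\leq d<2D$ and $x<kd^3\leq x+H$. Fixing $d$ first, we find $O(HD^{-2}+D)$ pairs. If instead we fix $k\leq2x/D^3$ first, there are $O(1+H/(kD^2))$ values of $d$, and we find $O(xD^{-3}+HD^{-2}\log x)$ pairs. So their number is $O(HD^{-2}\log x+x^{1/4})$. The lemma follows on summing over dyadic $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
For $2\leq H\leq x$, Mellin inversion gives
\begin{equation}\label{eq:smooth}
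\frac1H\int_x^{x+H}A(u)\,du=\frac{1}{2\pi i}\int_{(2)}\frac{\Zc(w)}{w}K(w)\,dw,\qquad K(w):=\frac1H\int_x^{x+H}u^w\,du.
\end{equation}
For $0<\Re w\leq2$, we have $K(w)\ll x^{\Re w}\min(1,x/(H|w|))$. By Proposition \ref{prop:zeta}, we may move the contour to a line $\Re w=\eps$ which avoids the poles. The residues contribute $O(x^{2\theta}\log x)$, and the new integral is
$$\ll x^\eps\int_0^\infty(1+u)^{-1/2}\min\Big(1,\frac{x}{Hu}\Big)\,du\ll x^\eps(x/H)^{1/2}.$$
The left side of (\ref{eq:smooth}) differs from $A(x)$ by at most the sum in Lemma \ref{lem:short}. Hence
$$A(x)\ll x^{2\theta}\log x+x^\eps\big((x/H)^{1/2}+Hx^{-1/8}+x^{1/4}\big).$$
We take $H=x^{5/12}$ and use $2\theta\leq7/32<7/24$.
\end{proof}

If $\beta=1/2$, the sum in Lemma \ref{lem:short} is $O(Hx^{-1/2+\eps})$. The choice $H=x^{2/3}$ then gives the bound in Remark \ref{rem:weil}.

\section{Individual twisted Kloosterman sums}\label{sec:individual}

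\subsection{Cutting the geodesic}

For $z=x+iy$, consider the Eichler integral
$$\Ec(z):=2\pi i\int_{i\infty}^zf(w)\,dw=2\pi\int_y^\infty f(x+iv)\,dv.$$
It is holomorphic and has period one. Since $y|f(z)|$ is bounded and $f$ decays exponentially at $i\infty$, we have
\begin{equation}\label{eq:eichler}
\Ec(z)\ll\log(2+1/y)\quad\mbox{and}\quad\ms{\gamma}=\Ec(z)-\Ec(\gamma z).
\end{equation}
The matrix $\gamma=\mat{a}{*}{c}{d}$ maps $(-d+i)/c$ to $(a+i)/c$. This yields $\ms{\gamma}\ll\log2c$, and also
\begin{equation}\label{eq:cut}
S^*(m,n;c)=2\pi\int_1^\infty\big(W_{-m,-n}(Y)-W_{n,m}(Y)\big)\frac{dY}{Y},
\end{equation}
where, with $a\bar a\equiv1\ (\mathrm{mod}\ c)$,
$$W_{n,m}(Y):=\sum_{a\in(\Zb/c\Zb)^\times}e\Big(\frac{na+m\bar a}{c}\Big)\,\frac Yc\,f\Big(\frac{a+iY}{c}\Big).$$
We insert the Fourier expansion of $f$. By (\ref{eq:weil}) and Hecke's bound $\sum_{k\leq K}|a_f(k)|\ll K^{3/2}$,
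\begin{equation}\label{eq:high}
W_{n,m}(Y)=\frac Yc\sum_{k\geq1}a_f(k)e^{-2\pi kY/c}S(m,n+k;c)\ll c^{1+\eps}Y^{-1/2}.
\end{equation}
This saves nothing when $Y$ is near $1$. That range is covered by the next result.

\begin{prop}\label{prop:low}
Let $L:=(c/B)^{1/2}$. For $1\leq Y\leq L$, we have $W_{n,m}(Y)\ll c^{1+\eps}L^{-1/2}$.
\end{prop}

By linearity, we may assume in its proof that $f$ is an eigenform of the Hecke operators at all primes not dividing $N$. We may also assume that $c$ is large.

\subsection{Hecke operators of level $c$}

Let $G=\mathrm{GL}_2^+(\Rb)/\Rb^\times$, with a fixed Haar measure, and let $\Lambda$ be the image of $\Gamma_0(c)$ in $G$. We lift $f$ to
$$\fb(g):=\det(g)\,(g_3i+g_4)^{-2}f(gi).$$
This function is bounded and left $\Lambda$-invariant. So in $L^2(\Lambda\backslash G)$ we have
\begin{equation}\label{eq:fnorm}
\|\fb\|^2\ll[\mathrm{SL}_2(\Zb):\Gamma_0(c)]\ll c^{1+\eps}.
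\end{equation}
There is $\kappa\in C_c(G)$, independent of $c$ and $Y$, such that $\fb(g)=\int_G\fb(gh)\kappa(h)\,dh$ for all $g$. In Iwasawa coordinates for $h$, this is the mean value property of the holomorphic function $f|_2g$ on a small disc about $i$.

Let $h_a:=\mat{1}{a}{0}{c}$ and $t_Y:=\mat{Y}{0}{0}{1}$, so that $\fb(h_at_Y)=\frac Ycf(\frac{a+iY}{c})$. We define a compactly supported function on $\Lambda\backslash G$ by
$$\Psi(g):=\sum_{\gamma\in\Lambda}\ \sum_{a\in(\Zb/c\Zb)^\times}e\Big(\frac{\varphi(a)}{c}\Big)\kappa(t_Y^{-1}h_a^{-1}\gamma g).$$
Unfolding gives $W_{n,m}(Y)=\langle\Psi,\overline{\fb}\rangle$.

For $D\geq1$ prime to $c$, let $\mathcal M_D\subset G$ be the image of the integral matrices of determinant $D$ whose lower left entry is divisible by $c$. Put
$$T_D\Psi(g):=D^{-1/2}\sum_{\mu\in\Lambda\backslash\mathcal M_D}\Psi(\mu g).$$
These operators are self-adjoint. For primes $\ell,\ell'\nmid c$, the product $T_\ell T_{\ell'}$ equals $T_{\ell\ell'}$ if $\ell\neq\ell'$, and $T_{\ell^2}+T_1$ otherwise. The usual upper triangular coset representatives serve for both levels $N$ and $c$. So $T_\ell\overline{\fb}=\lambda_f(\ell)\overline{\fb}$, where $\lambda_f(\ell)\in[-2,2]$ is the normalised Hecke eigenvalue of $f$.

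\begin{lem}\label{lem:geometric}
We have $\langle T_D\Psi,\Psi\rangle\ll D^{-1/2}\sum_{g\in\Gc_D}|\Cc(g)|$. Here $\Gc_D$ is the set of integral matrices of determinant $D$ with
$$|g_1|,|g_4|\leq C_0\sqrt D,\qquad|g_2|\leq C_0Y\sqrt D,\qquad|g_3|\leq C_0\sqrt D/Y,$$
and $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Let $\kappa_1(h)=\int_G\kappa(hg)\overline{\kappa(g)}\,dg$, which is bounded and compactly supported. By unfolding,
$$\langle T_D\Psi,\Psi\rangle=D^{-1/2}\sum_{a,a'\in(\Zb/c\Zb)^\times}e\Big(\frac{\varphi(a')-\varphi(a)}{c}\Big)\sum_{\mu\in\mathcal M_D}\kappa_1(t_Y^{-1}h_{a'}^{-1}\mu h_at_Y).$$
For $\mu=\mat{\mu_1}{\mu_2}{c\mu_3}{\mu_4}$, we have
$$h_{a'}^{-1}\mu h_a=\begin{bmatrix}\mu_1-a'\mu_3&\ \mu_1a+c\mu_2-a'(\mu_3a+\mu_4)\\ \mu_3&\mu_3a+\mu_4\end{bmatrix}.$$
Write this matrix as $\mat{g_1}{-g_2}{-g_3}{g_4}$. For fixed $a$ and $a'$, the matrix $g=\mat{g_1}{g_2}{g_3}{g_4}$ then runs, up to sign, over the integral matrices of determinant $D$ such that
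$$a'(g_3a+g_4)\equiv g_1a+g_2\ (\mathrm{mod}\ c).$$
Since $D$ is prime to $c$, this congruence has a solution $a'\in(\Zb/c\Zb)^\times$ exactly when $g_1a+g_2$ and $g_3a+g_4$ are units, and then $a'=ga$.

The argument of $\kappa_1$ is $\mat{g_1}{-g_2/Y}{-g_3Y}{g_4}$, which is independent of $a$ and $a'$. It lies in the support of $\kappa_1$ only if $g\in\Gc_D$. For fixed $g$, the sum over $a$ and $a'$ is $\overline{\Cc(g)}$.
\end{proof}

\subsection{Amplification: Proof of Theorem \ref{thm:individual}}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $\ell$ and $\ell'$ run over the primes in $[L,2L]$ which do not divide $c$. As $L\geq c^{1/26}$, at most $26$ primes are excluded. The prime number theorem for the Rankin--Selberg square of the newform attached to $f$ gives $\sum_\ell\lambda_f(\ell)^2\gg L/\log L$ (see \cite[Chapter 5]{ik}).

Put $\Ac:=\sum_\ell\lambda_f(\ell)T_\ell$. Then $\langle\Ac\Psi,\overline{\fb}\rangle=W_{n,m}(Y)\sum_\ell\lambda_f(\ell)^2$. By (\ref{eq:fnorm}),
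\begin{equation}\label{eq:amplified}
|W_{n,m}(Y)|^2\ll c^{1+\eps}L^{-2}\|\Ac\Psi\|^2.
\end{equation}
Let $\Gc$ be the union of the sets $\Gc_{\ell\ell'}$. The Hecke relations and Lemma \ref{lem:geometric} give
$$\|\Ac\Psi\|^2\ll L^{-1}\sum_{g\in\Gc}|\Cc(g)|+L\sum_{g\in\Gc_1}|\Cc(g)|.$$
We divide $\Gc$ into three parts.

\emph{(I) $g$ is not monomial and $g_3\neq0$.} Here $(g_1,g_4)\neq(0,0)$. We have
$$\sum_{0<|g_3|\ll L/Y}\ \sum_{|g_2|\ll YL}\gcd(g_2,g_3)\ll YL\sum_{0<|g_3|\ll L/Y}\tau(|g_3|)\ll L^2\log L.$$
Likewise, the sum of $\gcd(g_1,g_4)$ over the non-zero pairs of size $O(L)$ is $O(L^2\log L)$. So the sum of $\dG(g)$ over this part is $O(c^\eps L^4)$.

\emph{(II) $g$ is not monomial and $g_3=0$.} Here $g_1g_4=\ell\ell'$, which leaves $O(L^2)$ pairs $(g_1,g_4)$. Moreover, $\dG(g)=\gcd(g_2,c)$ with $0<|g_2|\ll YL$. So the sum of $\dG(g)$ is $O(\tau(c)YL^3)$, which is $O(c^\eps L^4)$ as $Y\leq L$.

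\emph{(III) $g$ is monomial.} There are $O(L^2)$ such matrices, and $\delta(g)\ll L^2$. By Lemma \ref{lem:monomial}, those with $\delta(g)\neq0$ contribute $O(c^{1/2+\eps}L^3)$ to $\sum|\Cc(g)|$. A matrix with $\delta(g)=0$ is determined by $g_1$ in the diagonal case and by $g_3$ in the anti-diagonal case. So there are $O(L)$ of these, and they contribute $O(Lc)$.

Applying Lemma \ref{lem:corr} to (I) and (II), we obtain
$$\sum_{g\in\Gc}|\Cc(g)|\ll c^\eps L^4B+Lc.$$
The set $\Gc_1$ consists of the matrices $\pm\mat{1}{b}{0}{1}$ with $0<|b|\leq C_0Y$ and of $O(1)$ others, since $g_3\neq0$ forces $Y\leq C_0$. So $\sum_{g\in\Gc_1}|\Cc(g)|\ll c^\eps YB+c$. Altogether, as $L^2B=c$,
$$\|\Ac\Psi\|^2\ll c^\eps(L^3B+Lc)\ll c^{1+\eps}L.$$
The proposition now follows from (\ref{eq:amplified}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:individual}]
In (\ref{eq:cut}), we use Proposition \ref{prop:low} for $Y\leq L$ and (\ref{eq:high}) for $Y>L$. Both hold for any pair of non-zero integers in place of $(n,m)$. We get
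\[S^*(m,n;c)\ll c^{1+\eps}L^{-1/2}=c^{3/4+\eps}B^{1/4}=c^{7/8+\eps}c_3^{11/104}.\qedhere\]
\end{proof}

\section{Poincar\'e series and the resolvent}\label{sec:poincare}

From now on, $f$ is again an arbitrary non-zero cusp form. Norms refer to $L^2(\Gamma\backslash\Hb,d\mu)$ with $d\mu=y^{-2}dx\,dy$, and $\Delta=-y^2(\partial_x^2+\partial_y^2)$.

\subsection{Three Poincar\'e series}

For an integer $r\neq0$, set
$$e_r(z):=e(rx)e^{-2\pi|r|y}\quad\mbox{and}\quad\phi_r(z,s):=y^se_r(z).$$
For $\sigma>1$, with sums over $\gamma\in\Gamma_\infty\backslash\Gamma$, we define
$$P_r(z,s):=\sum_\gamma\phi_r(\gamma z,s),\qquad Q_r(z,s):=\sum_\gamma\Ec(\gamma z)\phi_r(\gamma z,s),$$
$$P_r^*(z,s):=\sum_\gamma\ms{\gamma}\phi_r(\gamma z,s)=\Ec(z)P_r(z,s)-Q_r(z,s).$$
The last equality is (\ref{eq:eichler}). We often drop the variable $z$.

The first two series are $\Gamma$-invariant. For $1<\sigma'<\sigma$, they are majorised by a constant times $\sum_\gamma\min(1,\Im\gamma z)^{\sigma'}$. This sum is bounded on $\Hb$, by comparison with the Eisenstein series at $\infty$. Hence $P_r(s)$ and $Q_r(s)$ are bounded, uniformly in $t$ and in $\sigma$ from a compact subset of $(1,\infty)$. The same majorant justifies the termwise differentiations below.

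Consider the first order operator
$$\Dc:=-8\pi i\,y^2f(z)\frac{\partial}{\partial\bar z}.$$
It commutes with $\Gamma$ because $f$ has weight $2$. Since $\Ec'=2\pi if$, we have $\Delta(\Ec u)=\Ec\Delta u+\Dc u$ for smooth $u$. A direct computation gives $(\Delta-s(1-s))\phi_r(s)=4\pi|r|s\,\phi_r(s+1)$. Therefore, for $\sigma>1$,
\begin{align}
(\Delta-s(1-s))P_r(s)&=4\pi|r|s\,P_r(s+1),\label{eq:P}\\
(\Delta-s(1-s))Q_r(s)&=4\pi|r|s\,Q_r(s+1)+\Dc P_r(s),\label{eq:Q}\\
(\Delta-s(1-s))P_r^*(s)&=4\pi|r|s\,P_r^*(s+1).\label{eq:Pstar}
\end{align}
The functions $P_r(s)$ and $Q_r(s)$ are smooth and bounded, with bounded Laplacians. So they lie in the domain of the self-adjoint operator $\Delta$.

\subsection{Continuation and growth}

The spectrum of $\Delta$ in $[0,\frac14)$ consists of finitely many eigenvalues \cite{iwaniec}. So the resolvent $\Rc(s):=(\Delta-s(1-s))^{-1}$ is meromorphic on $\sigma>\frac12$, as an operator from $L^2$ to the domain of $\Delta$. Its poles are simple, and lie at $s=1$ and at the exceptional points. The residue at a pole $s_0$ is $(2s_0-1)^{-1}$ times the projection onto the corresponding eigenspace.

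Since $y|f|$ is bounded, we have $\|\Dc u\|\ll\|\Delta^{1/2}u\|$ on the domain of $\Delta$. By (\ref{eq:P}) and (\ref{eq:Q}), the formulas
\begin{equation}\label{eq:cont}
\begin{aligned}
P_r(s)&=4\pi|r|s\,\Rc(s)P_r(s+1),\\
Q_r(s)&=\Rc(s)\big(4\pi|r|s\,Q_r(s+1)+\Dc P_r(s)\big)
\end{aligned}
\end{equation}
continue $P_r$ and $Q_r$ to $L^2$-valued meromorphic functions on $\sigma>\frac12$. We continue $P_r^*$ as $\Ec P_r-Q_r$, with values in $L^2_{\rm loc}(\Hb)$. Then (\ref{eq:Pstar}) holds on $\sigma>\frac12$ in the sense of distributions.

\begin{lem}\label{lem:PQ}
\begin{enumerate}[leftmargin=*]
\item The poles of $P_r$ are simple and lie at exceptional points.
\item The function $Q_r$ has at most double poles at the exceptional points, and at most a simple pole at $s=1$, where its residue is a constant function. It has no other poles.
\item For $\frac12<\sigma\leq2$ and $|t|\geq1$, we have $\|P_r(s)\|\ll(\sigma-\frac12)^{-1}$ and $\|Q_r(s)\|\ll(\sigma-\frac12)^{-2}$.
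\end{enumerate}
\end{lem}

\begin{proof}
As $r\neq0$, unfolding shows that
\begin{equation}\label{eq:meanzero}
\int_{\Gamma\backslash\Hb}P_r(s)\,d\mu=0\quad\mbox{for }\sigma>1.
\end{equation}
Applied at $s=2$, this shows that $P_r$ has no pole at $s=1$. Statements (1) and (2) now follow from (\ref{eq:cont}).

Put $\eta=\sigma-\frac12$. We have $|\Im(s(1-s))|=2\eta|t|$ and $|s(1-s)|\asymp t^2$. By the spectral theorem,
$$\|\Rc(s)\|\ll\frac{1}{\eta|t|}\quad\mbox{and}\quad\|\Delta^{1/2}\Rc(s)\|\leq\sup_{\lambda\geq0}\frac{\sqrt\lambda}{|\lambda-s(1-s)|}\ll\frac1\eta.$$
So (\ref{eq:cont}) gives $\|P_r(s)\|\ll\eta^{-1}$ and $\|\Dc P_r(s)\|\ll|t|\eta^{-1}$, and then $\|Q_r(s)\|\ll\eta^{-2}$.
\end{proof}

\subsection{An integral representation of the zeta function}

For $\sigma>\frac12$, we set
$$I_{m,n}(s):=\int_{\Gamma\backslash\Hb}\big(P_n(s)Q_{-m}(s+2)-Q_n(s)P_{-m}(s+2)\big)\,d\mu.$$
For $u,q\in L^2(\Gamma\backslash\Hb)$ and $\sigma>\frac12$, unfolding gives
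\begin{equation}\label{eq:unfold}
\int_{\Gamma\backslash\Hb}\big(uQ_{-m}(s+2)-qP_{-m}(s+2)\big)\,d\mu=\int_{\Gamma_\infty\backslash\Hb}(\Ec u-q)\,\phi_{-m}(s+2)\,d\mu.
\end{equation}
All the integrals converge absolutely, because the majorant above is bounded.

\begin{lem}\label{lem:relation}
For $\frac12<\sigma\leq2$, we have $I_{m,n}(s)=J(s)Z^*_{m,n}(s)+\rho(s)$, where $\rho$ is holomorphic and bounded, and
$$J(s)=\frac{\sqrt\pi}{(2\pi m)^2}\cdot\frac{\Gamma(s+\frac12)}{(s+1)\Gamma(s)}.$$
For $\sigma\leq1$, this identity defines the continuation of $Z^*_{m,n}$.
\end{lem}

\begin{proof}
Let $\sigma>1$. By (\ref{eq:unfold}), $I_{m,n}(s)$ is the integral of $P_n^*(s)\phi_{-m}(s+2)$ over $\Gamma_\infty\backslash\Hb$. The modular symbol vanishes on $\Gamma_\infty$ and is constant on its double cosets. For $\gamma=\mat{a}{*}{c}{d}$, we have $\gamma(z-d/c)=a/c-1/(c^2z)$. Summing over the double cosets, we get
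$$I_{m,n}(s)=\sum_c\frac{S^*(m,n;c)}{c^{2s}}J_c(s),\qquad J_c(s):=\int_\Hb\frac{y^{2s}}{|z|^{2s}}\,e_n\Big(\frac{-1}{c^2z}\Big)e_{-m}(z)\,dx\,dy.$$

Let $J(s)$ be the same integral without the factor $e_n$. Both integrals converge absolutely for $\sigma>\frac12$. Substituting $x=yv$ and using Cauchy's beta integral, we find
$$J(s)=\frac{1}{(2\pi m)^2}\int_\Rb\frac{dv}{(1+iv)^{s+2}(1-iv)^s}=\frac{\pi\,4^{-s}}{(2\pi m)^2}\cdot\frac{\Gamma(2s+1)}{\Gamma(s+2)\Gamma(s)}.$$
The duplication formula turns this into the stated expression.

Since $|e_n(w)-1|\leq2\pi|nw|$ for $w\in\Hb$, we have
$$J_c(s)-J(s)\ll c^{-2}\int_0^\infty e^{-2\pi|m|y}\int_\Rb\frac{dv}{(1+v^2)^{\sigma+1/2}}\,dy\ll c^{-2}$$
uniformly for $\sigma>\frac12$. By the trivial bound for $S^*$, the series
$$\rho(s):=\sum_cS^*(m,n;c)c^{-2s}(J_c(s)-J(s))$$
is holomorphic and bounded there.
\end{proof}

\section{Proof of Proposition \ref{prop:zeta}}\label{sec:proof}

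The function $J(s)$ is holomorphic and non-zero for $\sigma>0$. By Lemma \ref{lem:relation}, $Z^*_{m,n}$ is therefore meromorphic on $\sigma>\frac12$, and it has the same poles as $I_{m,n}$, with the same orders.

\subsection{Statement (1)}

In view of Lemma \ref{lem:PQ}, we only have to exclude a simple pole at $s=1$. The residue of $I_{m,n}$ there is a multiple of $\int_{\Gamma\backslash\Hb}P_{-m}(3)\,d\mu$, which vanishes by (\ref{eq:meanzero}).

\subsection{Statement (2)}

Lemma \ref{lem:PQ}.(3) and the Cauchy--Schwarz inequality give $I_{m,n}(s)\ll(\sigma-\frac12)^{-2}$. Stirling's formula gives $|J(s)|\asymp|t|^{-1/2}$. The bound follows from Lemma \ref{lem:relation}.

\subsection{Statement (3)}

Let $s_0$ be an exceptional point and $\lambda=s_0(1-s_0)>0$. Consider a smooth function $v$ on $\Gamma_\infty\backslash\Hb$ with $\Delta v=\lambda v$, which is square-integrable on $y\geq1$. For $r\neq0$, its $r$-th Fourier coefficient has the form $b_r(v)\sqrt y\,K_{s_0-1/2}(2\pi|r|y)$. This Bessel function is positive. So for real $s>1$, whenever the integral converges absolutely,
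\begin{equation}\label{eq:positive}
\int_{\Gamma_\infty\backslash\Hb}v\,\phi_{-r}(s)\,d\mu\ \mbox{ is a positive multiple of }b_r(v).
\end{equation}

Near $s_0$, we write
$$P_1(s)=\frac{u}{s-s_0}+O(1)\quad\mbox{and}\quad Q_1(s)=\frac{q_2}{(s-s_0)^2}+\frac{q_1}{s-s_0}+O(1).$$

We first show that $u\neq0$. As $\Gamma$ is a congruence subgroup, the $\lambda$-eigenspace consists of cusp forms \cite[Theorem 11.3]{iwaniec}. By Atkin--Lehner theory, it contains a newform $\psi$ of some level dividing $N$, and $b_1(\psi)\neq0$. Unfolding and (\ref{eq:positive}) give $\langle\psi,P_1(s_0+1)\rangle\neq0$. By (\ref{eq:cont}), $u$ is a non-zero multiple of the projection of $P_1(s_0+1)$ onto the $\lambda$-eigenspace. So $u\neq0$.

The coefficients of the polar part of $P_1^*(s)$ are $v_2:=-q_2$ and $v_1:=\Ec u-q_1$. By (\ref{eq:eichler}),\begin{equation}\label{eq:cocycle}
v_2\circ\gamma=v_2\quad\mbox{and}\quad v_1\circ\gamma=v_1-\ms{\gamma}u\quad\mbox{for all }\gamma\in\Gamma.
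\end{equation}
Some $\ms{\gamma}$ is non-zero. Otherwise $\Ec$ would descend to a holomorphic function on the compact curve $X_0(N)$, and $f$ would vanish. Hence $v_1\neq0$, and $P_1^*$ has a pole at $s_0$ of some order $k\in\{1,2\}$.

Let $v=v_k\neq0$ be the leading coefficient. The right side of (\ref{eq:Pstar}) is holomorphic at $s_0$, so $\Delta v=\lambda v$, and $v$ is smooth. It is square-integrable on the part $y\geq1$ of $\Gamma_\infty\backslash\Hb$, where $\Ec$ is bounded. By (\ref{eq:unfold}) and (\ref{eq:positive}), the limit
$$\lim_{s\to s_0}(s-s_0)^kI_{m,1}(s)=\int_{\Gamma_\infty\backslash\Hb}v\,\phi_{-m}(s_0+2)\,d\mu$$
is a positive multiple of $b_m(v)$. It remains to find $m\neq0$ with $b_m(v)\neq0$.

If there is none, then $v=v(y)$ depends only on $y$. The modular symbol vanishes at the parabolic element $\mat{1}{0}{N}{1}$. So (\ref{eq:cocycle}) gives
$$v(y)=v\Big(\frac{y}{|Nz+1|^2}\Big)\quad\mbox{for all }z=x+iy\in\Hb.$$
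Letting $x$ vary, we see that $v$ is constant on $(0,(N^2y)^{-1}]$ for every $y>0$. Thus $v$ is constant, which contradicts $\Delta v=\lambda v\neq0$. Statement (3) follows, and Proposition \ref{prop:zeta} is proved.\qed

\end{document}
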